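\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Unit}{\mathsf{Unit}}
\newcommand{\Void}{\mathsf{Void}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\id}{\mathit{id}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\len}{\mathit{len}}
\newcommand{\seq}{\mathit{seq}}
\newcommand{\ent}{\mathit{at}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Yes}{\mathit{Yes}}
\newcommand{\No}{\mathit{No}}
\newcommand{\inl}{\mathsf{inl}\,}
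\newcommand{\inr}{\mathsf{inr}\,}
\newcommand{\case}{\mathsf{case}}
\newcommand{\pr}[2]{\langle#1,#2\rangle}

\title{Parametric type isomorphisms and infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type isomorphisms of system F are generated by a few equations, in Church style as in Curry style. This paper determines what becomes of them under relational parametricity.

We prove that type isomorphism is undecidable in \emph{every} non-trivial parametric model, already for ML types with lists. If the integers of the model are standard, isomorphism has no recursively enumerable axiomatisation, and every $\Sigma^0_2$ equivalence relation reduces to it. This bound is exact for isomorphism up to observational equivalence. If the model contains all numerical functions, true arithmetic reduces to isomorphism.

These results come from one theorem: types can represent infinite trees of finite height, and two such types are isomorphic exactly when the model contains a bisimulation between their trees. We also prove that, even without parametricity, Curry-style isomorphism becomes undecidable when sums are added.
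\end{abstract}

\section{Introduction}

\paragraph{Type isomorphisms.}
An isomorphism between two types is a pair of programs which convert each type into the other and which compose to identities. Isomorphic types carry the same information, so a tool that searches a library by types ought to identify them~\cite{rittri}. One therefore asks of each language for a list of equations generating its isomorphisms, and for an algorithm recognising them.

For Church-style system F with $\beta\eta$-equality, Di Cosmo gave both~\cite{dicosmo}. De Lataillade~\cite{lat} treated Curry-style system F with a game model. He found that one more equation is needed, and that isomorphism again comes down to comparing finite forests with some additional structure.

\paragraph{Parametric system F.}
The answer depends on the equality between programs, and $\beta\eta$ is a weak one. Reynolds' parametricity~\cite{reynolds} adds the ``free theorems''~\cite{wadler} and turns the impredicative encodings into true sums, integers and lists. The main direction proposed at the end of~\cite{lat} is to find a parametric game model and to study its isomorphisms.

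Many parametric isomorphisms are known. The closest work is that of Pistone and Tranchini~\cite{pt}, who organise those coming from the Yoneda lemma into a rewriting system, and use it to count inhabitants and to study program equivalence in fragments of system F. We know of no earlier result that characterises all the isomorphisms of a parametric model, or that rules out such a characterisation for every model. The undecidability of inhabitation~\cite{lob} does not settle the matter, since a type with no closed term may have elements in a model.

\paragraph{Results.}
Let $\M$ be a parametric model, built from games or from anything else.
\begin{itemize}
\item If $\M$ is non-trivial, then isomorphism in $\M$ is undecidable. This holds for ML types with lists and two free variables, one of the two types being fixed (theorem~\ref{ml}).
\item If the integers of $\M$ are standard, then isomorphism of such ML types is not recursively enumerable. Moreover every $\Sigma^0_2$ equivalence relation reduces to isomorphism of system F types in $\M$ (theorem~\ref{sigma}). In particular, isomorphism up to observational equivalence is a complete $\Sigma^0_2$ equivalence relation (corollary~\ref{obs}).
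\item If in addition $\M$ contains all functions on the integers, then true first-order arithmetic reduces to isomorphism in $\M$ (theorem~\ref{full}).
\end{itemize}
A separate and shorter argument shows that isomorphism in Curry-style system F with sums is undecidable (theorem~\ref{sums}).

\paragraph{The encoding.}
A type of system F cannot depend on an integer. But if $Y$ occurs only positively in $Q$, a parametric function of type $\forall Y.\List\,Y\to Q(Y)$ is determined by its values on the lists $(1,\dots,k)$. This type thus behaves as the product, over all $k$, of $Q(\{1,\dots,k\})$. By nesting such products we represent infinitely branching trees whose leaves are labelled by the values of polynomials. The key theorem (theorem~\ref{key}) says that, in any parametric model, isomorphism of these types is bisimilarity of the trees. The trees play here the part played by hyperforests in~\cite{lat}.

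Several ingredients are borrowed. The remark on lists is a form of the Yoneda lemma, familiar from the theory of containers~\cite{aag}; see also~\cite{bjc,pt}. Our analysis of an isomorphism follows the description of container morphisms in~\cite{aag}. The use of retracts as types goes back to Scott~\cite{scott}, and the absorption argument of appendix~\ref{appkey} is an Eilenberg swindle. The trees that encode Diophantine equations and alternations of quantifiers, in sections~\ref{secml} and~\ref{secfull}, are adapted from the work of Kuske, Liu and Lohrey on automatic structures~\cite{kll}. For completeness among equivalence relations, see~\cite{imnn}.

\section{General definitions}

\subsection{Syntax}

Until section~\ref{secsums} we use Church-style system F with binary products, possibly extended with constants of closed types. Type application is written $t\{A\}$. We use the usual encodings, with their usual constructors:
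\begin{align*}
\Unit&=\forall X.X\to X & A+B&=\forall X.(A\to X)\to(B\to X)\to X\\
\Nat&=\forall X.(X\to X)\to X\to X & \List\,A&=\forall X.(A\to X\to X)\to X\to X.
\end{align*}
The type of non-empty lists is $LA=A\times\List\,A$. An \textbf{ML type} is a type $\forall\vec Y.A$ where $A$ is built from variables with $\Unit,\Nat,\List,+,\times,\to$.

\emph{Numbers start at $1$}: we set $\N=\{1,2,\dots\}$, and the Church numerals are named $1,2,\dots$ in order.

Suppose that the variables $\vec X$ all occur only positively in $C$, or all only negatively. We write $C(\vec A)$ for the result of substituting $\vec A$ for them. Terms $h_i:A_i\to B_i$ induce a term $C(\vec h)$, of type $C(\vec A)\to C(\vec B)$ in the first case and $C(\vec B)\to C(\vec A)$ in the second. It is $h_i$ if $C=X_i$, the identity if $C$ is another variable, and
\begin{gather*}
(C\times C')(\vec h)=C(\vec h)\times C'(\vec h),\qquad
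(C\to C')(\vec h)=\lambda f.\,C'(\vec h)\circ f\circ C(\vec h),\\
(\forall Y.C)(\vec h)=\lambda z.\Lambda Y.\,C(\vec h)(z\{Y\}).
\end{gather*}
This action preserves identities and composition up to $\beta\eta$.

\subsection{Parametric models}

We isolate the consequences of parametricity that we need. Let $\Lo$ be the intuitionistic logic whose atomic formulas are equations between terms, with quantifiers over terms and over types, and with the following axioms.
\begin{itemize}
\item[(L1)] Equality contains $\beta\eta$ and is a congruence, including under $\lambda$ and $\Lambda$.
\item[(L2)] Structural induction holds on $\Unit$, $A+B$, $\Nat$ and $\List\,A$, for all formulas.
\item[(L3)] \textbf{Naturality}: if $\vec X$ occur only positively in $S$ and $T$, then for all $z:\forall\vec X.S\to T$ and $h_i:A_i\to B_i$,
$$T(\vec h)\circ z\{\vec A\}=z\{\vec B\}\circ S(\vec h).$$
\end{itemize}
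All of these hold in Plotkin and Abadi's logic for parametricity~\cite{pa,bm}. Naturality in several variables follows from naturality in each.

\begin{Def}[parametric model]
A \textbf{parametric model} $\M$ is given by a set of constants and a set of universally closed equations, which contains every equation derivable from it in $\Lo$. It is \textbf{non-trivial} if the equation $1=2$ does not hold in it.

We write $A\cong B$ if there are terms $u:A\to B$ and $v:B\to A$, without free term variables, such that $v\circ u=\id$ and $u\circ v=\id$ hold in $\M$.
\end{Def}

A denotational model of Plotkin and Abadi's logic, in which the equality of the logic is the actual equality, gives such an $\M$: take a constant for each element of each closed type, and all the true equations. This covers the parametric PER model of~\cite{bfss} and the parametric APL-structures of~\cite{bm}. A morphism from $A$ to $B$ over the variables $\vec X$ is an element of $\forall\vec X.A\to B$. So $\cong$ then accounts for all the isomorphisms of the model, definable or not.

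\subsection{Arithmetic in a model}\label{arith}

A \textbf{numerical term} is a term of type $\Nat$ with no free type variable, whose free term variables have type $\Nat$. It may contain constants.

Primitive recursion is definable, and its equations follow from (L2). The equation $1=2$ implies every equation, so it can serve as falsity. Proofs of Heyting arithmetic, even with function variables, can therefore be carried out in $\Lo$.

We use two classical facts on Peano arithmetic (PA).
\begin{itemize}
\item[(A1)] For every $\Sigma_1$ formula $\varphi(\vec a)$ there is a polynomial $d$ with integer coefficients such that PA proves $\varphi(\vec a)\leftrightarrow\exists\vec k.\,d(\vec a,\vec k)=0$~\cite{mat,gd}.
\item[(A2)] A $\Pi_1$ sentence provable in PA is provable in Heyting arithmetic. The provably total recursive functions of PA are definable in G\"odel's system T, hence in system F~\cite{troelstra,glt}.
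\end{itemize}

\begin{Def}[standard, full]
A parametric model is \textbf{standard} if every closed term of type $\Nat$ equals exactly one numeral, and two numerical terms are equal whenever all their instances by numerals are. The functions $\N^p\to\N$ denoted by numerical terms are then called \textbf{represented}. A standard model is \textbf{full} if all functions $\N^p\to\N$ are represented.
\end{Def}

Represented functions are closed under composition and primitive recursion, and include the provably total functions of PA.

\paragraph{Example:}
Let $\Bool=\forall X.X\to X\to X$, and take no constants. Two closed terms $t,u$ of a closed type $A$ are \textbf{observationally equivalent}, written $t\sim u$, if $c\,t=_{\beta\eta}c\,u$ for every closed $c:A\to\Bool$. The \textbf{observational model} consists of the equations all of whose closed instances hold for $\sim$. It is a standard parametric model. This is known (see~\cite{hasegawa}), and appendix~\ref{appobs} recalls the proof.

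\section{Trees}

From now on a parametric model $\M$ is fixed.

\subsection{Trees and bisimulation}

\begin{Def}[tree]
A \textbf{tree} of height $r\geq0$ over the parameters $\vec a$ is a numerical term $w(\vec a;n_1,\dots,n_r)$. If $r>0$ and $f$ is a numerical term, the \textbf{subtree} $w|f$ is the tree of height $r-1$ obtained by substituting $f$ for $n_1$.
\end{Def}

One should think of the sons of each inner node as indexed by $\N$, and of $w(\vec a;\vec n)$ as the label of the leaf at address $\vec n$.

\begin{Def}[bisimilarity]
Let $w,w'$ be trees of height $r$ over $\vec a$. We define $w\approx w'$ by induction on $r$.
\begin{itemize}
\item If $r=0$, it means that $w=w'$ holds in $\M$.
\item If $r>0$, it means that there are numerical terms $f(\vec a,n)$ and $g(\vec a,n)$ such that $w|n\approx w'|f$ and $w|g\approx w'|n$, as trees over $\vec a,n$.
\end{itemize}
\end{Def}

In a standard model this definition describes a game with $r$ rounds. At each round Opponent moves to a son in one of the two trees, and Player answers by moving to a son in the other. Player wins if the two leaves reached have the same label. Then $w\approx w'$ means that Player has a strategy which wins for all values of $\vec a$, and whose answers are represented functions of $\vec a$ and of Opponent's moves. We call such a strategy \emph{represented}. Represented strategies compose, and they can be combined by cases on a primitive recursive condition.

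In a standard model, once the parameters are given values, a tree also has a \textbf{value}. It is its label if $r=0$, and the set $\val(w)=\{\val(w|n)\mid n\in\N\}$ otherwise.

\begin{Lem}\label{value}
In a standard model, $w\approx w'$ implies that $\val(w)=\val(w')$ for all values of the parameters. In a full model the converse holds.
\end{Lem}

\begin{proof}
Both claims are proved by induction on the height. For the first, $f$ and $g$ witness the two inclusions. For the second, let $f(\vec a,n)$ be the least $n'$ such that $\val(w|n)=\val(w'|n')$, and define $g$ symmetrically.
\end{proof}

\subsection{Set expressions}

The trees which we shall turn into types are those described by the following syntax.

\begin{Def}[set expression]
The expressions of rank $0$ are given by $p::=1\mid k\mid p+p\mid p\cdot p$, where $k$ is a variable. An expression of rank $r>0$ has the form
$$\{s_1,\dots,s_\ell\mid k_1,\dots,k_m\}\qquad(\ell,m\geq1)$$
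where the $s_i$ have rank $r-1$. It binds the variables $\vec k$.
\end{Def}

The last expression denotes the set of all the values taken by $s_1,\dots,s_\ell$ when $\vec k$ ranges over $\N^m$.

An expression $s$ of rank $r$ defines a tree $w_s$ of height $r$ over its free variables. In rank $0$ it is the polynomial itself. In rank $r>0$, we fix a standard primitive recursive bijection $n\mapsto(i(n),\vec k(n))$ from $\N$ to $\{1,\dots,\ell\}\times\N^m$ and set
$$w_s(\vec a;n,\vec n)=w_{s_{i(n)}}(\vec a,\vec k(n);\vec n).$$
In a standard model $\val(w_s)$ is the set denoted by $s$, which we write $\val(s)$. We write $s\approx t$ for $w_s\approx w_t$.

We code pairs by $\pr xy=(x+y)^2+x$. This polynomial is injective, provably in Heyting arithmetic, because its value lies strictly between $(x+y)^2$ and $(x+y+1)^2$.

For $p$ of rank $0$, the \textbf{tagged} expression $p*s$ is defined by
$$p*q=\pr pq\ \text{ in rank }0,\qquad p*\{s_1,\dots,s_\ell\mid\vec k\}=\{p*s_1,\dots,p*s_\ell\mid\vec k\},$$
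where the $\vec k$ are not free in $p$. Its tree is the tree of $s$ with each label $x$ replaced by $\pr px$. All our sets are hereditarily non-empty, so $\val(p*s)$ determines both $\val(p)$ and $\val(s)$, and conversely.

\section{From trees to types}

\subsection{Families}

To speak of types that depend on numbers, we use idempotents.

\begin{Def}[family]
A \textbf{family} over the parameters $\vec a:\Nat$ is a pair $(D,e)$, where $D$ is a type, called the \textbf{carrier}, and $\vec a\vdash e:D\to D$ satisfies $e\circ e=e$ in $\M$.

We write $(D,e)\cong(D',e')$ if there are terms $\vec a\vdash u:D\to D'$ and $\vec a\vdash v:D'\to D$ such that $v\circ u=e$ and $u\circ v=e'$ in $\M$.
\end{Def}

In this situation $u\circ e=e'\circ u$, as both equal $u\circ v\circ u$. It follows that isomorphisms compose, so $\cong$ is an equivalence relation. It is stable under substitution of numerical terms for parameters. For families $(A,\id)$ without parameters, it is isomorphism of types.

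We reserve type variables $Z_r,R_r$ for each $r\geq1$ and set $K_rA=(A\to Z_r)\to R_r$. Besides componentwise products and sums, we use the following families:
\begin{align*}
\Fin(t)&=(\Nat,\ \cut_t)\quad\text{where }\cut_t=\lambda i.\min(i,t),\\
K_r(D,e)&=(K_rD,\ \lambda\psi.\lambda h.\,\psi(h\circ e)),\\
\textstyle\prod_n(D,e)&=(\Nat\to D,\ \lambda\varphi.\lambda n.\,e(\varphi\,n)).
\end{align*}
The last construction binds the parameter $n$, and extends to tuples of parameters.

All these operations preserve $\cong$. For $K_r$, send $u$ to $\lambda\psi.\lambda h.\psi(h\circ u)$; for $\prod_n$, send it to $\lambda\varphi.\lambda n.u(\varphi\,n)$. Moreover, a product $\prod_n$ can be reindexed along any bijection given by numerical terms that are mutually inverse in $\M$, by precomposition.

\begin{Def}[family of a tree]
For a tree $w$ of height $r$, we set
$$\bT(w)=\Fin(w)\ \text{ if }r=0,\qquad \bT(w)=\textstyle\prod_{n,j}K_r\bT(w|n)\ \text{ if }r>0.$$
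\end{Def}

The dummy index $j$ repeats each subtree infinitely often. The carrier of $\bT(w)$ depends only on $r$, and $\bT(w)$ mentions $Z_i,R_i$ only for $i\leq r$.

\subsection{The type of a set expression}

With each numerical variable $k$ we associate a type variable $Y_k$.

\begin{Def}[type of an expression]
In rank $0$ we set $\Ty(1)=\Unit$, $\Ty(k)=Y_k$, $\Ty(p+q)=\Ty(p)+\Ty(q)$ and $\Ty(p\cdot q)=\Ty(p)\times\Ty(q)$. For $s=\{s_1,\dots,s_\ell\mid k_1,\dots,k_m\}$ of rank $r$, we set
$$\Ty(s)=\forall Y_{k_1}\dots Y_{k_m}.\ (LY_{k_1}\times\dots\times LY_{k_m})\to\Nat\to\big(K_r\Ty(s_1)\times\dots\times K_r\Ty(s_\ell)\big).$$
\end{Def}

If $a$ is free in $s$, then $Y_a$ occurs only positively in $\Ty(s)$. If $s$ is closed and of rank $1$, then $\Ty(s)$ is an ML type with free variables $Z_1,R_1$.

Let $Q$ be a type in which the variables $Y_{\vec a}$ occur only positively. Its instance at the finite sets of sizes $\vec a$ is the family
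$$Q[\vec a]=\big(Q(\Nat,\dots,\Nat),\ Q(\cut_{\vec a})\big),$$
where $\cut_{\vec a}$ is the list of the $\cut_{a_i}$. By the definition of the action of types, this operation commutes with $\times$, $+$ and $K_r$, and $(\Nat\to Q)[\vec a]=\prod_jQ[\vec a]$ for a dummy $j$.

\begin{Lem}\label{lists}
If $Y_{\vec a}$ and $Y_{\vec k}$ occur only positively in $Q$, then
$$\big(\forall Y_{\vec k}.\,(LY_{k_1}\times\dots\times LY_{k_m})\to Q\big)[\vec a]\ \cong\ \textstyle\prod_{\vec k}Q[\vec a,\vec k].$$
\end{Lem}

\begin{proof}
For $l:LY$, let $\len\,l$ be its length, and let $\ent_l:\Nat\to Y$ send $i$ to the entry of index $\min(i,\len\,l)$. Let $\seq\,k=(1,\dots,k):L\,\Nat$. These maps are definable, and induction in $\Lo$ gives
$$\len(\seq\,k)=k,\qquad \ent_{\seq\,k}=\cut_k,\qquad L(\ent_l)(\seq(\len\,l))=l.$$
Applying them componentwise to tuples, we define
\begin{align*}
u\,z&=\lambda\vec k.\ Q(\cut_{\vec a},\id)\big(z\{\Nat,\dots,\Nat\}(\seq\,\vec k)\big),\\
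v\,\varphi&=\Lambda Y_{\vec k}.\lambda\vec l.\ Q(\cut_{\vec a},\ent_{\vec l})\big(\varphi(\len\,\vec l)\big).
\end{align*}
The first two identities give $u(v\,\varphi)\,\vec k=Q(\cut_{\vec a},\cut_{\vec k})(\varphi\,\vec k)$. Naturality of $z$ along $\ent_{\vec l}$ and the third identity give
$$v(u\,z)\{Y_{\vec k}\}\,\vec l=Q(\cut_{\vec a},\ent_{\vec l})\big(z\{\Nat,\dots,\Nat\}(\seq(\len\,\vec l))\big)=Q(\cut_{\vec a},\id)\big(z\{Y_{\vec k}\}\,\vec l\,\big).$$
So $u\circ v$ and $v\circ u$ are the idempotents of the two families.
\end{proof}

\begin{Prop}\label{definable}
For every expression $s$ with free variables among $\vec a$, we have $\Ty(s)[\vec a]\cong\bT(w_s)$.
\end{Prop}

\begin{proof}
We argue by induction on $s$. In rank $0$ we need
$$(\Unit,\id)\cong\Fin(1),\qquad\Fin(a)+\Fin(b)\cong\Fin(a+b),\qquad\Fin(a)\times\Fin(b)\cong\Fin(ab).$$
The first isomorphism is given by constant maps. The second sends $\inl i$ to $\cut_a\,i$ and $\inr j$ to $a+\cut_b\,j$. The third sends $(i,j)$ to $(\cut_a\,i-1)b+\cut_b\,j$. In the other direction one applies $\cut_{a+b}$ or $\cut_{ab}$ and then decodes. The required equations follow from (L2).

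Let now $s=\{s_1,\dots,s_\ell\mid\vec k\}$ have rank $r$. By lemma~\ref{lists} and the induction hypothesis,
$$\Ty(s)[\vec a]\ \cong\ \textstyle\prod_{\vec k,j}\big(K_r\bT(w_{s_1})\times\dots\times K_r\bT(w_{s_\ell})\big).$$
The $\ell$ factors have the same carrier. So the right-hand side can be reindexed along $n\mapsto(i(n),\vec k(n))$, and this gives $\prod_{n,j}K_r\bT(w_s|n)=\bT(w_s)$.
\end{proof}

\section{Type isomorphisms}

\subsection{Isomorphisms in a model}

\begin{Th}\label{key}
In every parametric model, two trees $w,w'$ of the same height satisfy
$$\bT(w)\cong\bT(w')\iff w\approx w'.$$
Consequently, for closed expressions $s,t$ of the same rank, $\Ty(s)\cong\Ty(t)$ if and only if $s\approx t$.
\end{Th}

The first claim is proved in appendix~\ref{appkey}. The second follows from it by proposition~\ref{definable}.

\subsection{ML types}\label{secml}

Let $d(\vec a,k_1,\dots,k_m)$ be a polynomial with integer coefficients, with $m\geq1$. Write $d^2=p_0-q_0$, where $p_0,q_0$ have non-negative coefficients, and set
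$$p=p_0+k_1+\dots+k_m,\qquad q=q_0+k_1+\dots+k_m.$$
Then $p$ and $q$ are expressions of rank $0$, with $p-q=d^2$ and $q\geq k_i$ for each $i$. We define three expressions of rank $1$:
\begin{align*}
J&=\{\pr{j+i}{j}\mid i,j\},\\
U(\mu)&=\{\pr{j+i}{j},\ \pr{\mu+j}{\mu+j}\mid i,j\},\\
s_d(\vec a)&=\{\pr{j+i}{j},\ \pr{p+j}{q+j}\mid\vec k,i,j\}.
\end{align*}
The value of $J$ consists of the codes $\pr xy$ with $x>y$. That of $U(\mu)$ also contains the codes $\pr xx$ with $x>\mu$. Hence
\begin{equation}\label{dichotomy}
\val(s_d(\vec a))=\begin{cases}\val(J)&\text{if $d(\vec a,\cdot)$ has no zero in $\N^m$,}\\
\val(U(\mu))&\text{if $\mu$ is the least value of $q$ at a zero.}\end{cases}
\end{equation}
For $d$ without parameters, we set $A_d=\Ty(s_d)$ and $B=\Ty(J)$. These are ML types with two free variables.

\begin{Th}\label{ml}
In every non-trivial parametric model, the set of polynomials $d$ such that $A_d\cong B$ is undecidable.

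In every standard model, $A_d\cong B$ if and only if $d$ has no zero. Hence no recursively enumerable system is sound and complete for the isomorphisms between ML types in such a model.
\end{Th}

\begin{proof}
By theorem~\ref{key}, $A_d\cong B$ if and only if $s_d\approx J$.

Suppose that $d$ has a zero. Then there are numerals $n$ and $x$ such that $w_{s_d}|n=\pr xx$. If $s_d\approx J$, there is a closed numerical term $f$ such that $w_J|f=\pr xx$ holds in $\M$. But Heyting arithmetic proves that no label of $w_J$ equals $\pr xx$. So $\M$ is trivial.

In the other direction, consider the following primitive recursive answers. A son $\pr{j+i}{j}$ of either tree is answered by a son of the same form in the other tree, with the same $i,j$. A son $\pr{p+j}{q+j}$ of $s_d$ is answered by the son of $J$ of indices $i'=\max(d^2,1)$ and $j'=q+j$. The labels agree provided that $d(\vec k)\neq0$. So $s_d\approx J$ in each of the following two cases:
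\begin{itemize}
\item $\M$ is standard and $d$ has no zero;
\item $\M$ is arbitrary and PA proves that $d$ has no zero. Here we use (A2).
\end{itemize}
The first case completes the proof of the equivalence for standard models. The set of polynomials without zeros is not recursively enumerable by (A1), which gives the last claim.

For the first claim, let $V_1$ and $V_2$ be the sets of Turing machines which, run on their own code, halt with output $1$ and $2$ respectively. No decidable set contains $V_2$ and is disjoint from $V_1$. Apply (A1) to the formula $a\in V_1$, obtaining $d(a,\vec k)$. If $a\in V_1$, then $d(a,\cdot)$ has a zero, so $A_{d(a,\cdot)}\not\cong B$. If $a\in V_2$, then PA proves it, so PA proves $a\notin V_1$ and proves that $d(a,\cdot)$ has no zero. Thus $A_{d(a,\cdot)}\cong B$. The set $\{a\mid A_{d(a,\cdot)}\cong B\}$ is therefore undecidable.
\end{proof}

\paragraph{Example:}
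For $d=k_1^2-2k_2^2$, the types $A_d$ and $B$ are isomorphic in every parametric model, because $\sqrt2$ is irrational.

\subsection{Standard models}

The number $\mu$ in~(\ref{dichotomy}) depends on the polynomial chosen to express a property. One more level of sets hides it. Consider the expressions of rank $2$
$$\No=\{U(\mu)\mid\mu\},\qquad\Yes=\{U(\mu),\,J\mid\mu\}.$$
Their values differ, since $\val(J)$ is none of the $\val(U(\mu))$.

\begin{Lem}\label{bit}
For every primitive recursive predicate $P(\vec a)$ there is an expression $b(\vec a)$ of rank $2$ with the following property. In every standard model, Player has a represented strategy, uniform in $\vec a$, which wins between $b(\vec a)$ and $\Yes$ when $P(\vec a)$ holds, and between $b(\vec a)$ and $\No$ otherwise.
\end{Lem}

\begin{proof}
Apply (A1) to $\neg P$, obtaining $d$, and set $b(\vec a)=\{U(\mu),\,s_d(\vec a)\mid\mu\}$. In both games, a move to a son $U(\mu)$ is answered by the son $U(\mu)$ of the other tree, after which Player copies.

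If $P(\vec a)$ holds, Player matches $s_d(\vec a)$ with $J$. He then uses the answers given in the proof of theorem~\ref{ml}.

Suppose that $P(\vec a)$ fails. The function which searches for a zero of $d(\vec a,\cdot)$ when $P(\vec a)$ fails, and returns $(1,\dots,1)$ otherwise, is provably total in PA, hence represented. Since $k_i\leq q$, a bounded search then finds a zero $\vec k_0$ at which $q$ takes its least value $\mu_0$. So $\vec k_0$ and $\mu_0$ are represented functions of $\vec a$. Player matches $s_d(\vec a)$ with $U(\mu_0)$, and plays the last round as follows.
\begin{itemize}
\item Sons $\pr{j+i}{j}$ are copied.
\item A son $\pr{p+j}{q+j}$ with $d(\vec a,\vec k)\neq0$ is answered by $\pr{j'+i'}{j'}$, where $i'=d^2$ and $j'=q+j$.
\item A son $\pr{p+j}{q+j}$ with $d(\vec a,\vec k)=0$ is answered by $\pr{\mu_0+j'}{\mu_0+j'}$, where $j'=q-\mu_0+j$.
\item A son $\pr{\mu_0+j}{\mu_0+j}$ of $U(\mu_0)$ is answered by $\pr{p+j}{q+j}$, taken at $\vec k_0$.\qedhere
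\end{itemize}
\end{proof}

\begin{Th}\label{sigma}
For every $\Sigma^0_2$ equivalence relation $E$ on $\N$ there is a computable sequence of types $(T_a)_{a\in\N}$ such that, in every standard model,
$$T_a\cong T_{a'}\iff a\mathrel Ea'.$$
\end{Th}

\begin{proof}
Write $a\mathrel Ea'$ as $\exists c\,\forall x\,\theta(a,a',c,x)$, with $\theta$ primitive recursive. Let each $y\in\N$ code a finite, possibly empty, sequence $(c_1,a_1),\dots,(c_n,a_n)$. Setting $a_0=a$, we define the primitive recursive predicate
$$P(a,y,x,v)\iff v=a_n\ \text{ and }\ \theta(a_{i-1},a_i,c_i,x)\text{ for all }1\leq i\leq n.$$
Let $b$ be the expression given for $P$ by lemma~\ref{bit}, and set
$$t_a=\big\{\,\{\pr xv*b(a,y,x,v)\mid x,v\}\ \big|\ y\,\big\},\qquad T_a=\Ty(t_a).$$
By theorem~\ref{key}, it suffices to show that $t_a\approx t_{a'}$ if and only if $a\mathrel Ea'$.

Suppose $a\mathrel Ea'$. By symmetry of $E$ there is $c$ such that $\theta(a',a,c,x)$ holds for all $x$. If Opponent plays $y$ in $t_a$, Player answers in $t_{a'}$ with the code $y'$ of the same sequence preceded by $(c,a)$. Then $P(a,y,x,v)$ and $P(a',y',x,v)$ are equivalent for all $x,v$. A first move in $t_{a'}$ is treated symmetrically. In the second round Player copies $(x,v)$. Up to a common tag, the remaining trees are $b(a,y,x,v)$ and $b(a',y',x,v)$. Lemma~\ref{bit} relates both to $\Yes$, or both to $\No$, and Player composes the two strategies. The whole strategy is represented, so $t_a\approx t_{a'}$.

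Conversely, suppose $t_a\approx t_{a'}$, so that $\val(t_a)=\val(t_{a'})$ by lemma~\ref{value}. By lemma~\ref{bit}, the value of $b(a,y,x,v)$ is $\val(\Yes)$ or $\val(\No)$, according to $P(a,y,x,v)$. Because of the tags, the value of the son $y$ of $t_a$ determines the set $\{(x,v)\mid P(a,y,x,v)\}$. For the empty sequence this set is $\N\times\{a\}$. So there is $y'$ such that $P(a',y',x,a)$ holds for all $x$. The sequence $y'$ then leads from $a'$ to $a$, and each of its steps belongs to $E$. Hence $a\mathrel Ea'$.
\end{proof}

\begin{Cor}\label{obs}
Isomorphism of system F types up to observational equivalence is a complete $\Sigma^0_2$ equivalence relation: it is $\Sigma^0_2$, and every $\Sigma^0_2$ equivalence relation reduces to it by a computable map.
\end{Cor}

\begin{proof}
Isomorphism says that there exist two terms such that, for all closed instances and all observations, certain typed terms are $\beta\eta$-equal. The last condition is decidable, so the relation is $\Sigma^0_2$. The reduction is theorem~\ref{sigma}.
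\end{proof}

The bound of theorem~\ref{sigma} is thus the best one valid for all standard models. Standardness cannot be dropped from it either: in the least parametric model, made of the equations provable in $\Lo$, isomorphism is recursively enumerable.

\subsection{Full models}\label{secfull}

\begin{Th}\label{full}
From a sentence of first-order arithmetic one can compute two types which, in every full model, are isomorphic if and only if the sentence is true. In particular, isomorphism in a full model is not arithmetical.
\end{Th}

\begin{proof}
Call a \emph{test} for a predicate $P(\vec a)$ a triple of expressions $s(\vec a)$, $t$, $u(\mu)$ of the same rank, with only the free variables shown, such that:
\begin{itemize}
\item $\val(t)\neq\val(u(\mu))$ for all $\mu$;
\item if $P(\vec a)$ holds, then $\val(s(\vec a))=\val(t)$;
\item if $P(\vec a)$ fails, then $\val(s(\vec a))=\val(u(\mu))$ for some $\mu$.
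\end{itemize}
By (A1) and~(\ref{dichotomy}), every $\Pi_1$ predicate has a test of the form $(s_d,J,U)$.

Let $(s,t,u)$ be a test for $P(\vec a,x,y)$. We build one for $\forall x\exists y\,P$. First set
$$s'(\vec a,x)=\{u(\mu),\,s(\vec a,x,y)\mid\mu,y\},\qquad t'=\{u(\mu),\,t\mid\mu\},\qquad u'=\{u(\mu)\mid\mu\}.$$
Then $\val(t')\neq\val(u')$. The value of $s'(\vec a,x)$ is $\val(t')$ if $\exists y\,P$ holds, and $\val(u')$ otherwise. Next set
\begin{align*}
s''(\vec a)&=\{x*t',\ (x+j)*s'(\vec a,x)\mid x,j\},\\
t''&=\{x*t'\mid x\},\\
u''(\mu)&=\{x*t',\ (\mu+j)*u'\mid x,j\}.
\end{align*}
If $\exists y\,P$ holds for every $x$, then $\val(s'')=\val(t'')$. Otherwise $\val(s'')=\val(u''(\mu))$, where $\mu$ is the least $x$ for which it fails. Since $\val(t')\neq\val(u')$, no $u''(\mu)$ has the value of $t''$. So $(s'',t'',u'')$ is a test.

After adding dummy quantifiers, any sentence is equivalent to one obtained from a $\Pi_1$ predicate by iterating the prefix $\forall\exists$. So we can compute closed expressions $s,t$ whose values are equal exactly when the sentence is true. By lemma~\ref{value} and theorem~\ref{key}, the types $\Ty(s)$ and $\Ty(t)$ are as required.
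\end{proof}

\section{Curry-style system F with sums}\label{secsums}

This section does not use parametricity. We extend the Curry-style system of~\cite{lat} with primitive sums $A+B$, and with terms $\inl t$, $\inr t$ and $\case(t;\,a.u;\,b.v)$, typed as usual.

Extensionality of sums only makes sense at a type, so equality is a judgement $\Gamma\vdash t=u:C$ between untyped terms. It is the least equivalence compatible with every typing rule, including the two quantifier rules, which contains the well-typed instances of $\beta\eta$ for functions and pairs, of $\beta$ for $\case$, and of
\begin{equation}\tag{$\eta_+$}
u[t/z]=\case(t;\ a.u[\inl a/z];\ b.u[\inr b/z])
\end{equation}
for $\Gamma\vdash t:A+B$ and $\Gamma,z:A+B\vdash u:C$.

\begin{Th}\label{sums}
Type isomorphism in Curry-style system F with sums is undecidable.
\end{Th}

\begin{proof}
Let $\Phi$ be a closed type without sums, let $W$ be a type variable, and let $\Void=\forall Y.Y$. We set
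$$A=(W\to X)+\Phi,\qquad B=(W\to X\to\Void)+\Phi,$$
$$H=\forall X.(A+B),\qquad H'=(\forall X.A)+(\forall X.B).$$
We show that $H$ and $H'$ are isomorphic if and only if $\Phi$ is inhabited. Sums do not change the inhabitation of $\Phi$, as they can be encoded, and inhabitation in system F is undecidable~\cite{lob}.

\medskip
\emph{Suppose that $\Phi$ is inhabited.} There are then closed terms $a_0:A$ and $b_0:B$. We use them to fill branches that are never taken:
\begin{align*}
l[x]&=\case(x;\,a.a;\,b.a_0),& f[x]&=\case(x;\,a.\inl l[x];\,b.\inr r[x]),\\
r[x]&=\case(x;\,a.b_0;\,b.b),& g[y]&=\case(y;\,a.\inl a;\,b.\inr b).
\end{align*}
If $x:H$, then $l[x]$ has type $A$, hence type $\forall X.A$, and likewise $r[x]:\forall X.B$. So $f[x]:H'$. If $y:H'$, then $g[y]$ has type $A+B$, hence type $H$.

Each of $f$ and $g$ sends $\inl a$ to $\inl a$ and $\inr b$ to $\inr b$, by $\beta$. So $(\eta_+)$, applied to $y$, gives $f[g[y]]=y:H'$. For the other composite, observe that the untyped term $g[f[z]]$ also has type $A+B$ in the context $z:A+B$. A variable $x:H$ has type $A+B$, so $(\eta_+)$ gives
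$$g[f[x]]=\case(x;\,a.\inl a;\,b.\inr b)=x:A+B.$$
Generalising over $X$, we get $g[f[x]]=x:H$.

\medskip
\emph{Suppose that $H\to H'$ is inhabited.} We use a variant of Kleene's slash. A \emph{value} is now a triple $(T,\beta,\sigma)$, where $T$ is a closed type and $\beta,\sigma\in\{0,1\}$, such that $\sigma=1$ implies that $\beta=1$ and that $T$ is inhabited.

Given values for the type variables, each type $C$ receives a value. The type $T(C)$ is obtained by substitution, and $\beta(C)$ is the classical truth value of $C$. Call $C$ \emph{admissible} if $T(C)$ is inhabited and $\beta(C)=1$. The component $\sigma$ is $0$ on the constant $\bot$, the minimum on products and the maximum on sums. Finally:
\begin{itemize}
\item $\sigma(C\to C')=1$ iff $C\to C'$ is admissible and $\sigma(C)\leq\sigma(C')$;
\item $\sigma(\forall X.C)=1$ iff $\forall X.C$ is admissible and $\sigma(C)=1$ for every value of $X$.
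\end{itemize}
This interpretation commutes with substitution of types. If $\Gamma\vdash t:C$ and $\sigma=1$ on all the types of $\Gamma$, then $C$ is admissible, by substitution of closed terms and by classical soundness. An induction on the typing derivation then gives $\sigma(C)=1$.

Give $W$ the value $(\Void,1,0)$. Then $\sigma(W\to X)=\beta(X)$ and $\sigma(W\to X\to\Void)=1-\beta(X)$. So $\sigma(A+B)=1$ for every value of $X$. Also $\beta(H)=1$, and $T(H)$ is inhabited by $\inl(\inl\lambda v.v)$. Hence $\sigma(H)=1$, and therefore $\sigma(H')=1$.

If $\sigma(\forall X.A)=1$, give $X$ the value $(\Void,0,0)$. If $\sigma(\forall X.B)=1$, give it the value $(\Void,1,0)$. In both cases we obtain $\sigma(\Phi)=1$, so $\Phi$ is inhabited.
\end{proof}

\section*{Conclusion}

Under parametricity, a finite type can describe an infinite tree, and its isomorphism class remembers that tree up to bisimulation. So the finite invariants found for Church-style and Curry-style system F have no decidable counterpart in any non-trivial parametric model. We have not built a new game model. Our results apply to any parametric game model that may be built, as soon as it validates naturality and induction.

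Two questions are left open. Our types have free variables, which act as abstract base types; we do not know whether isomorphism of \emph{closed} types is undecidable in every non-trivial parametric model. And theorem~\ref{sums} relies on one untyped term having several typings, so it does not settle the case of Church-style system F with sums and $\beta\eta$-equality.

\appendix

\section{The observational model is parametric and standard}\label{appobs}

Let type variables range over closed types, and term variables over closed terms modulo $\sim$. We check that this two-valued structure satisfies $\Lo$. The equations true in it are then closed under consequence.

Define Reynolds' relation $\mathcal R_C\rho$ on closed terms by induction on $C$. Here $\rho$ assigns to each type variable two closed types and a relation between their closed terms which is saturated under $\sim$. The clause for $\forall$ ranges over all such data. Every $\mathcal R_C\rho$ is saturated, since $\sim$ is preserved by application, projection and instantiation. The definition commutes with substitution of types. By the abstraction theorem, every closed term is related to itself.

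For a closed type $A$ we have $\mathcal R_A={\sim}$. Indeed, $\sim$ is included in $\mathcal R_A$ by reflexivity and saturation. Conversely, if $t\mathrel{\mathcal R_A}u$, then $c\,t\mathrel{\mathcal R_{\Bool}}c\,u$ for every closed $c:A\to\Bool$. Each closed Boolean is $\beta\eta$-equal to one of the two projections. These two are not related to each other, as one sees by instantiating them at the relation $\sim$ on $\Bool$. So $t\sim u$.

Extensionality follows. If $t\,a\sim u\,a$ for all $a$, then $t\mathrel{\mathcal R_{A\to B}}u$. If $t\{A\}\sim u\{A\}$ for all $A$, then $t$ is related to $u$ because it is related to itself and the relations are saturated. In both cases $t\sim u$, which gives (L1).

For (L3), take for $\rho$ the graphs of the $h_i$. By induction on $C$, the relation $\mathcal R_C\rho$ is the graph of $C(\vec h)$ in the positive case, and the converse of this graph in the negative case. The quantifier step uses the fact that a closed polymorphic term is related to itself; this is the graph lemma of~\cite{pa}, which applies because $\mathcal R_A={\sim}$ on closed types. Naturality of $z$ is then the statement that $z$ is related to itself.

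Finally, by inspection of long normal forms, closed terms of type $\Unit$ or $\Nat$ are $\beta\eta$-equal to the identity or to a numeral. For $A+B$ and $\List\,A$, induction follows from parametricity as in~\cite{pa}, since all saturated relations are allowed. This gives (L2). Distinct numerals are separated by a definable test, and equations between open terms are by definition tested on closed instances. So the model is standard.

\section{Proof of $\bT(w)\cong\bT(w')\iff w\approx w'$}\label{appkey}

We argue by induction on the height $r$, for all lists of parameters at once. The parameters $\vec a$ are left implicit.

\subsection*{Height zero}

If $w=w'$ holds in $\M$, the two families are equal.

Conversely, suppose $v\circ u=\cut_w$ and $u\circ v=\cut_{w'}$. Then $u\circ\cut_w=\cut_{w'}\circ u$, so $u$ maps $\{1,\dots,w\}$ into $\{1,\dots,w'\}$. It is injective on this set, since $v\circ u$ is the identity there. The pigeonhole principle is provable in Heyting arithmetic with a function variable, so $\Lo$ derives $w\leq w'$. By symmetry it derives $w=w'$, which therefore holds in $\M$.

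\medskip

Let now $r>0$. We write $K,Z,R$ for $K_r,Z_r,R_r$, and
$$\bA_n=\bT(w|n)=(D,e_n),\qquad\bB_n=\bT(w'|n)=(D,e'_n).$$
Neither $Z$ nor $R$ occurs in $D$, $e_n$ or $e'_n$.

\subsection*{From a bisimulation to an isomorphism}

Let $f,g$ witness $w\approx w'$. By the induction hypothesis, $\bA_n\cong\bB_{f(n)}$ as families with the additional parameter $n$. Hence $\bT(w)\cong\prod_{n,j}K\bB_{f(n)}$.

Identify $\N$ with $\{1,2\}\times\N\times\N$ by a standard primitive recursive bijection, and set $\gamma(1,n,j)=f(n)$ and $\gamma(2,n,j)=n$. Then
$$\bT(w)\times\bT(w')\ \cong\ \textstyle\prod_xK\bB_{\gamma(x)}.$$
Consider the map
$$x\ \longmapsto\ \big(\gamma(x),\ \#\{x'\leq x\mid\gamma(x')=\gamma(x)\}\big).$$
It is injective, because the count increases strictly along each fibre of $\gamma$. Each pair $(n,j)$ has a preimage, which is at most the largest of the codes of $(2,n,1),\dots,(2,n,j)$. So the inverse is given by a bounded search. Both maps are primitive recursive in $f$, and Heyting arithmetic with the function variable $f$ proves that they are inverse. Reindexing gives
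$$\textstyle\prod_xK\bB_{\gamma(x)}\ \cong\ \prod_{n,j}K\bB_n=\bT(w').$$
Thus $\bT(w)\times\bT(w')\cong\bT(w')$. The same argument with $g$ gives $\bT(w)\times\bT(w')\cong\bT(w)$. Hence $\bT(w)\cong\bT(w')$.

\subsection*{From an isomorphism to a bisimulation}

Let $I=\Nat\times\Nat$ and $C=I\times(D\to Z)$. For $i=(n,j)$ we write $e_i$ for $e_n$, and similarly for $e'_i$, $\bA_i$ and $\bB_i$. Define $\varepsilon,\varepsilon':C\to C$ by
$$\varepsilon(i,h)=(i,h\circ e_i),\qquad\varepsilon'(i,h)=(i,h\circ e'_i).$$
After uncurrying, $\bT(w)$ and $\bT(w')$ have carrier $C\to R$, and their idempotents are precomposition by $\varepsilon$ and by $\varepsilon'$. An isomorphism thus gives $u,v:(C\to R)\to(C\to R)$ such that
\begin{equation}\label{inverse}
v(u\,\varphi)=\varphi\circ\varepsilon,\qquad u(v\,\varphi)=\varphi\circ\varepsilon'.
\end{equation}

\paragraph{Eliminating $R$.}
Let $u'=u[C/R](\id_C)$ and $v'=v[C/R](\id_C)$. These terms have type $C\to C$. Naturality of $\Lambda R.u$ and $\Lambda R.v$ along $\varphi:C\to R$ gives
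$$u\,\varphi=\varphi\circ u',\qquad v\,\varphi=\varphi\circ v'.$$
Taking $R=C$ and $\varphi=\id$ in~(\ref{inverse}), we obtain
\begin{equation}\label{inversetwo}
u'\circ v'=\varepsilon,\qquad v'\circ u'=\varepsilon'.
\end{equation}

\paragraph{Eliminating $Z$.}
Define $F,G:I\to I$ and $\alpha_i,\beta_i:D\to D$ by
$$(G\,i,\alpha_i)=u'[D/Z](i,\id_D),\qquad(F\,i,\beta_i)=v'[D/Z](i,\id_D).$$
The variable $Z$ occurs only positively in $C$. Naturality of $\Lambda Z.u'$ and $\Lambda Z.v'$ along $h:D\to Z$ gives
$$u'(i,h)=(G\,i,\ h\circ\alpha_i),\qquad v'(i,h)=(F\,i,\ h\circ\beta_i).$$
Taking $Z=D$ in~(\ref{inversetwo}) and evaluating at $(i,\id)$, we get
$$G(F\,i)=i,\qquad\beta_i\circ\alpha_{F i}=e_i,\qquad F(G\,i)=i,\qquad\alpha_i\circ\beta_{G i}=e'_i.$$
Replacing $i$ by $F\,i$ in the last equation yields $\alpha_{F i}\circ\beta_i=e'_{F i}$. So $(\alpha_{F i},\beta_i)$ is an isomorphism of families $\bA_i\cong\bB_{F i}$. Symmetrically, $\bA_{G i}\cong\bB_i$.

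\paragraph{Extracting the answers.}
The term $F$ may still contain a free type variable $X$, which does not occur in its type. Naturality of $\Lambda X.F$ along the constant map $X\to\Unit$ gives $F=F[\Unit/X]$. So we may assume that $F$, and likewise $G$, has no free type variable.

Let $f(n)$ and $g(n)$ be the first components of $F(n,1)$ and $G(n,1)$. These are numerical terms, and we have $\bA_n\cong\bB_{f(n)}$ and $\bA_{g(n)}\cong\bB_n$. The induction hypothesis gives $w|n\approx w'|f$ and $w|g\approx w'|n$. Hence $w\approx w'$. \qed

\end{document}
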